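\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Dj}{\dot\Delta_j}
\newcommand{\B}[1]{\dot B^{#1}}
\newcommand{\br}{\bar\rho}
\allowdisplaybreaks

\begin{document}

\title[Relaxation limit with unprepared fields]{The relaxation limit of the compressible Euler--Maxwell system for large data and unprepared electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit from the three-dimensional Euler--Maxwell system to the drift-diffusion model as the relaxation time $\eps$ tends to zero. The known global-in-time rate $O(\eps)$ requires data close to equilibrium and an initial electromagnetic field within $O(\eps)$ of an electrostatic one. We remove both assumptions. For every datum in $\dot B^{1/2}_{2,1}\cap\dot B^{5/2}_{2,1}$ away from vacuum, the density converges at the rate $O(\eps)$, uniformly in space and time. The other unknowns converge at the same rate after subtraction of the usual velocity layer and of an explicit damped electromagnetic wave. We also identify the first-order term of the density, which shows that the rate and the range of Besov norms are optimal. The proof combines an integration by parts in time, based on the magnetic potential, with reversed Strichartz estimates derived from the Stein--Tomas theorem.
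\end{abstract}

\maketitle

\section{Introduction}

Electrons that move through a uniform background of ions, subject to friction and to their own electromagnetic field, are described by the Euler--Maxwell system with relaxation. Let $0<\eps\le1$ be the relaxation time. In the diffusive variables
$(\rho^\eps,u^\eps,E^\eps,B^\eps)(t,x)=(\rho,u/\eps,E,B)(t/\eps,x)$,
the density, the velocity, the electric field and the magnetic field satisfy, on $\R_+\times\R^3$,
\begin{equation}\label{EM}
\left\{
\begin{aligned}
&\partial_t\rho^\eps+\dv(\rho^\eps u^\eps)=0,\\
&\eps^2\partial_t(\rho^\eps u^\eps)+\eps^2\dv(\rho^\eps u^\eps\otimes u^\eps)+\nabla P(\rho^\eps)
=-\rho^\eps(E^\eps+\eps u^\eps\times B^\eps)-\rho^\eps u^\eps,\\
&\eps\partial_tE^\eps-\nabla\times B^\eps=\eps\rho^\eps u^\eps,\qquad
\eps\partial_tB^\eps+\nabla\times E^\eps=0,\\
&(\rho^\eps,u^\eps,E^\eps,B^\eps)|_{t=0}=(\rho_0,u_0/\eps,E_0,B_0).
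\end{aligned}\right.
\end{equation}
The pressure $P$ is smooth on $(0,\infty)$, and the state at infinity is $(\br,0,0,\bar B)$ with $\br>0$ and $\bar B\in\R^3$. We put $U_0=(\rho_0-\br,u_0,E_0,B_0-\bar B)$ and always assume the constraints
\begin{equation}\label{cc}
\dv E_0=\br-\rho_0,\qquad \dv B_0=0,
\end{equation}
which are propagated in time.

Setting $\eps=0$ leads to the drift-diffusion model
\begin{equation}\label{DD}
\partial_t\rho^*-\Delta P(\rho^*)-\dv(\rho^*E^*)=0,\qquad
E^*=\nabla(-\Delta)^{-1}(\rho^*-\br),\qquad \rho^*|_{t=0}=\rho_0,
\end{equation}
together with the three relations
\begin{equation}\label{darcy}
u^*=-\nabla h(\rho^*)-E^*,\qquad \nabla\times E^*=0,\qquad B^*=\bar B,
\end{equation}
where $h(\rho)=\int_{\br}^\rho P'(s)s^{-1}ds$. General data violate all three. We say that the fields are \emph{prepared} if the last two hold at $t=0$ up to $O(\eps)$. Our aim is to describe the solution up to $O(\eps)$, for all times, without preparation and without smallness.

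\subsection{Existing literature}
Global smooth solutions near equilibrium were constructed by Peng, Wang and Gu \cite{PWG}, Duan \cite{Duan} and Xu \cite{Xu}. For small data, Xu \cite{Xu} and Wasiolek \cite{Was} obtained the relaxation limit by compactness, hence without a rate. Hajjej and Peng \cite{HP} justified expansions with initial layers locally in time. Li, Peng and Zhao \cite{LPZ} proved global error estimates on the torus, using the electric field as a stream function.

The closest work is that of Crin-Barat, Peng, Shou and Xu \cite{CPSX}. Write $\B{s}=\dot B^s_{2,1}(\R^3)$. Their Theorem 2.1 gives a global solution with uniform bounds under a condition equivalent to
\begin{equation}\label{small}
\|U_0\|_{\B{1/2}\cap\B{3/2}}+\eps\|U_0\|_{\B{5/2}}\le\alpha_0\ll1 .
\end{equation}
Their Theorem 2.2 bounds its distance to a small drift-diffusion solution by $C\eps$, in norms based on $\B{1/2}$, provided that in addition
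\begin{equation}\label{prep}
\|(\rho_0-\rho^*(0),\,E_0-E^*(0),\,B_0-\bar B)\|_{\B{1/2}}\le\eps .
\end{equation}
Thus the velocity may be ill-prepared, but the fields may not. For data independent of $\eps$, \eqref{prep} forces $\nabla\times E_0=0$ and $B_0=\bar B$. Crin-Barat, Peng and Shou \cite{CPS} then proved a counterpart for small data in $H^m$, $m\ge3$. Their error functional contains $\sup_t\|(E^\eps-E^*,B^\eps-\bar B)\|_{H^{m-1}}$, so it is also small only for prepared fields.

Large data have been treated for isothermal models without a magnetic field: by Peng \cite{Peng} for the damped Euler equations, and by Peng, Shou and Xu \cite{PSX} and Choi and Jung \cite{CJ} for the Euler--Poisson system. From this line of work we take the idea of continuing the solution by comparing it with the limit equation, which obeys a maximum principle.

\subsection{A first look at our strategy}
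Let $\PP$ be the Leray projector and $\QQ=\mathrm{Id}-\PP$. The failure of Darcy's law at $t=0$ produces the layer
\[
u_L=\eps^{-1}e^{-t/\eps^2}u_0,
\]
as in \cite{CPSX}. The failure of the other two relations produces a wave. We model it by Maxwell's equations with the constant conductivity $\br$:
\begin{equation}\label{W}
\begin{gathered}
\partial_tE_W-\eps^{-1}\nabla\times H_W+\br E_W=0,\qquad
\partial_tH_W+\eps^{-1}\nabla\times E_W=0,\\
(E_W,H_W)|_{t=0}=(\PP E_0,B_0-\bar B).
\end{gathered}
\end{equation}
In $L^2$-based norms this wave has size one for times of order one. It enters the equations through the current $(\rho^\eps-\br)\PP E^\eps$, which acts in two ways.
\begin{itemize}
\item It drives the density. Here we use $\PP E^\eps=-\eps\partial_tA$, where $A$ is the magnetic potential, and integrate by parts in time. This is a standard device for fast singular limits \cite{Sch}.
\item It acts back on the wave. This interaction is resonant, but a light ray crosses the region where $\rho^\eps$ differs appreciably from $\br$ in a time $O(\eps)$. We express this by the bounds $\PP E^\eps=O(\eps^{1/2})$ in $L^4_xL^2_t$ and $\rho^\eps-\br=O(1)$ in $L^2_xL^\infty_t$ for each dyadic block. The dual estimate supplies a second factor $\eps^{1/2}$.
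\end{itemize}
Estimates in such reversed norms, and their use for wave equations with potentials, are classical; see \cite{MSS,RV,BG}. Strichartz estimates in the usual order for the damped Maxwell system are proved in \cite{AH}.

\section{Preliminaries and main results}

\subsection{Notations}
We write $f_j=\Dj f$ for the homogeneous dyadic blocks, with spectrum in $\{\frac34 2^j\le|\xi|\le\frac83 2^j\}$, and $\|\cdot\|$ for the norm of $L^2(\R^3)$. Thus $\|f\|_{\B s}=\sum_j2^{js}\|f_j\|$. For $s\le s'$ we set $\B{s,s'}=\B s\cap\B{s'}$. The Chemin--Lerner norms are abbreviated to
\[
\|f\|_{p;s}=\sum_j2^{js}\|f_j\|_{L^p_tL^2_x},\qquad
\|f\|_{p;s,s'}=\|f\|_{p;s}+\|f\|_{p;s'} .
\]
The time interval is $\R_+$ in the theorems and is otherwise clear from the context. In $L^p_xL^q_t$ the time norm is taken first. With $\theta_j=\min\{1,2^j/\eps\}$, we define
\begin{gather*}
\|G\|_{X_\sigma}=\|G\|_{\infty;\frac12,\sigma+1}+\|G\|_{2;\frac12,\sigma+2},\\
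N_j(e,b)=\|(e_j,b_j)\|_{L^\infty_tL^2_x}+\|(e_j,\theta_jb_j)\|_{L^2_{t,x}},\qquad
\|(e,b)\|_{Y_\sigma}=\sum_j2^{j\sigma}N_j(e,b).
\end{gather*}
We split $f=f^{\le}+f^{>}$, where $f^{\le}=\sum_{2^j\le1/\eps}f_j$.

Throughout, $\Omega\subset(0,\infty)$ is a compact interval that contains $\br$ and on which $P'>0$. We fix another such interval $\Omega'$ that contains $\Omega$ in its interior. Constants may depend on $P,\Omega,\br,\bar B$, but never on $\eps$ or on time.

\subsection{Main results}
The solution $\rho^*$ of \eqref{DD} is provided by Theorem \ref{thmDD}, and $u^*$ is given by \eqref{darcy}. We measure the error by
\begin{align*}
\mathcal Z_\sigma={}&\|\rho^\eps-\rho^*\|_{\infty;\sigma}+\|\rho^\eps-\rho^*\|_{2;\sigma,\sigma+1}
+\|u^\eps-u^*-u_L+E_W\|_{2;\sigma}\\
&+\|(E^\eps-E^*-E_W,\;B^\eps-\bar B-H_W)\|_{Y_\sigma}.
\end{align*}

\begin{theorem}\label{thm1}
For every $M\ge1$ there are $\eta>0$ and $C>0$ with the following property. Let $0<\eps\le1$, and assume \eqref{cc} and
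\begin{equation}\label{hyp}
\rho_0(\R^3)\subset\Omega,\qquad \|U_0\|_{\B{1/2,3/2}}\le M,\qquad \eps\|U_0\|_{\B{1/2,5/2}}\le\eta .
\end{equation}
Then \eqref{EM} has a unique global classical solution with
$(\rho^\eps-\br,u^\eps,E^\eps,B^\eps-\bar B)\in\mathcal C(\R_+;\B{1/2,5/2})$, and
\begin{equation}\label{main}
\mathcal Z_{1/2}\le C\eps,\qquad \mathcal Z_{3/2}\le C\eps\big(1+\|U_0\|_{\B{5/2}}\big).
\end{equation}
In particular, suppose that $P'>0$ on $(0,\infty)$, and fix any $U_0\in\B{1/2,5/2}$ with \eqref{cc} and $\inf\rho_0>0$. Then the solution is global for all small $\eps$, and $\mathcal Z_\sigma=O(\eps)$ for every $\sigma\in[\frac12,\frac32]$.
\end{theorem}

\begin{remark}
The case $\sigma=\frac12$ contains \cite[Theorem 2.2]{CPSX}. Indeed, \eqref{small} implies \eqref{hyp} when $\alpha_0$ is small, and the norms in $\mathcal Z_{1/2}$ dominate those used there because $\theta_j\ge\min\{1,2^j\}$. Under \eqref{prep}, Lemma \ref{lemM} shows that the wave is $O(\eps)$, and Lemma \ref{lemP} shows that replacing $\rho^*(0)$ by $\rho_0$ costs $O(\eps)$. The case $\sigma=\frac32$ gains one derivative over \cite{CPSX} with no further regularity of the data. It gives $\|\rho^\eps-\rho^*\|_{L^\infty(\R_+\times\R^3)}=O(\eps)$ for each fixed datum.
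\end{remark}

\begin{remark}
The wave cannot be omitted. The energy identity for \eqref{W} gives
\[
2\br\int_0^\infty\|\Dj E_W\|^2dt=\|\Dj\PP E_0\|^2+\|\Dj(B_0-\bar B)\|^2 .
\]
Hence, under \eqref{hyp}, $\|E^\eps-E^*\|_{2;1/2}=O(\eps)$ if and only if $\|(\PP E_0,B_0-\bar B)\|_{\B{1/2}}=O(\eps)$. Preparation is therefore necessary for the estimate of \cite{CPSX} on the fields, but not for the estimate on the density. Our constants depend on $M$; we do not treat fields whose amplitude grows as $\eps\to0$.
\end{remark}

The second theorem identifies the leading term of the error. The two layers leave a trace on the density through the canonical momentum $u_0-A_0$, where $A_0=\nabla\times(-\Delta)^{-1}(B_0-\bar B)$.

\begin{theorem}\label{thm2}
Fix $U_0\in\B{1/2,5/2}$ with \eqref{cc} and $\rho_0(\R^3)\subset\Omega$. As $\eps\to0$,
\[
\eps^{-1}(\rho^\eps-\rho^*)\longrightarrow\rho^1\quad\text{in }L^2_{\rm loc}([0,\infty)\times\R^3),
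\]
where $\rho^1$ is the unique solution, with $E^1=\nabla(-\Delta)^{-1}\rho^1\in X_{3/2}$, of
\begin{equation}\label{first}
\left\{
\begin{aligned}
&\partial_t\rho^1-\Delta\big(P'(\rho^*)\rho^1\big)-\dv(\rho^*E^1+\rho^1E^*)=-\bar B\cdot(\nabla\rho^*\times E^*),\\
&\rho^1|_{t=0}=-\dv\big(\rho_0(u_0-A_0)\big).
\end{aligned}\right.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] The rate is optimal: $\liminf_{\eps\to0}\eps^{-1}\|\rho^\eps-\rho^*\|_{\infty;\sigma}>0$ for all $\sigma\in[\frac12,\frac32]$, unless both the source and the initial datum in \eqref{first} vanish.
\item[(ii)] The range of indices is optimal: for each $\sigma\notin[\frac12,\frac32]$ there is such a datum $U_0$ with $\eps^{-1}\mathcal Z_\sigma\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the paper}
Section \ref{sec3} contains two linear estimates and the propagation of regularity for large solutions. In Section \ref{sec4} we solve \eqref{DD}, estimate the error under an a priori bound, and then use the error estimate to recover that bound. The tools from Besov space theory are listed in the appendix.

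\section{Uniform estimates for the Euler--Maxwell system}\label{sec3}

\subsection{Estimates for two linear systems}
In this subsection the time interval is $[0,T)$ with $T\le\infty$. We set $\gamma_j=\eps^{1/2}2^{j/4}$.

\begin{lemma}\label{lemM}
Let $e,b,f,g$ be divergence-free fields such that
\begin{equation}\label{Max}
\partial_te-\eps^{-1}\nabla\times b+\br e=f,\qquad \partial_tb+\eps^{-1}\nabla\times e=g .
\end{equation}
Then, for all $j\in\mathbb Z$,
\begin{equation}\label{M1}
N_j(e,b)+\gamma_j^{-1}\|(e_j,\theta_jb_j)\|_{L^4_xL^2_t}
\lesssim\|(e_j,b_j)(0)\|+\|(f_j,\theta_j^{-1}g_j)\|_{L^2_{t,x}} .
\end{equation}
If $(e,b)(0)=0$, then also
\begin{equation}\label{M2}
N_j(e,b)\lesssim\min\Big\{\|(f_j,g_j)\|_{L^1_tL^2_x},\;
\gamma_j\|(f_j,\theta_j^{-1}g_j)\|_{L^{4/3}_xL^2_t}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Energy estimate.} Let
\[
\mathcal H_j=\tfrac12\|e_j\|^2+\tfrac12\|b_j\|^2-c_0\eps2^{-2j}\theta_j^2\int e_j\cdot\nabla\times b_j\,dx .
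\]
Since $\eps2^{-j}\theta_j\le1$, we have $\mathcal H_j\sim\|(e_j,b_j)\|^2$ for small $c_0$. Moreover $\|\nabla\times b_j\|\sim2^j\|b_j\|$, and
\[
\frac d{dt}\int e_j\cdot\nabla\times b_j
=\frac{\|\nabla\times b_j\|^2-\|\nabla\times e_j\|^2}{\eps}
+\int(f_j-\br e_j)\cdot\nabla\times b_j+\int e_j\cdot\nabla\times g_j .
\]
Therefore
\[
\frac d{dt}\mathcal H_j+\br\|e_j\|^2+cc_0\|\theta_jb_j\|^2
\le C\big(c_0\|e_j\|+\|(f_j,\theta_j^{-1}g_j)\|\big)\|(e_j,\theta_jb_j)\| .
\]
For small $c_0$, Young's inequality gives the bound on $N_j$ in \eqref{M1}. The first bound in \eqref{M2} follows by Duhamel's formula.

\emph{Reversed estimate.} If $2^j\le\eps$, the inequalities of Minkowski and Bernstein give
\[
\|(e_j,\theta_jb_j)\|_{L^4_xL^2_t}\le\|(e_j,\theta_jb_j)\|_{L^2_tL^4_x}\lesssim2^{3j/4}N_j\le\gamma_jN_j .
\]
Assume now $2^j>\eps$, so that $\theta_j=1$. For $\phi$ with spectrum in $\{|\xi|\sim2^j\}$, set
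$\Psi(r,x)=\int_{S^2}e^{irx\cdot\omega}\widehat\phi(r\omega)\,d\omega$.
Polar coordinates and Plancherel's theorem in $t$ give
\[
\int_\R|e^{\pm it|D|/\eps}\phi(x)|^2dt=c\,\eps\int_0^\infty|\Psi(r,x)|^2r^4dr .
\]
By \eqref{ST}, $\|\Psi(r,\cdot)\|_{L^4}\lesssim r^{-3/4}\|\widehat\phi(r\,\cdot)\|_{L^2(S^2)}$. Taking the $L^2_x$ norm of the last identity, we obtain
\begin{equation}\label{sq}
\|e^{\pm it|D|/\eps}\phi\|_{L^4_xL^2_t(\R)}\lesssim\gamma_j\|\phi\| .
\end{equation}
On divergence-free pairs, the undamped Maxwell group is
$\mathcal M(t)=\cos(t|D|/\eps)+\sin(t|D|/\eps)J$,
where $J(e,b)=|D|^{-1}(\nabla\times b,-\nabla\times e)$ is an isometry of $L^2$. So $\mathcal M$ also satisfies \eqref{sq}. Put $V=(e_j,b_j)$ and $Q=(f_j+(1-\br)e_j,\,g_j+b_j)$. Then
\[
V(t)=e^{-t}\mathcal M(t)V(0)+\int_0^te^{-(t-s)}\mathcal M(t-s)Q(s)\,ds ,
\]
and the Cauchy--Schwarz inequality gives, pointwise in $x$,
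\[
|V(t)|^2\lesssim|\mathcal M(t)V(0)|^2+\int_0^T|\mathcal M(t-s)Q(s)|^2ds .
\]
We integrate in $t$ and take the $L^2_x$ norm. This yields
$\|V\|_{L^4_xL^2_t}\lesssim\gamma_j(\|V(0)\|+\|Q\|_{L^2_{t,x}})$.
The energy estimate controls $Q$, and \eqref{M1} follows.

\emph{Dual estimate.} Let $(e,b)(0)=0$ and $\tau<T$. Solve backwards
\[
-\partial_t\phi+\eps^{-1}\nabla\times\psi+\br\phi=e_j,\qquad
-\partial_t\psi-\eps^{-1}\nabla\times\phi=\theta_j^2b_j,\qquad
(\phi,\psi)(\tau)=(e_j,b_j)(\tau).
\]
Integration by parts gives
\[
n^2:=\|e_j(\tau)\|^2+\|b_j(\tau)\|^2+\int_0^\tau\big(\|e_j\|^2+\|\theta_jb_j\|^2\big)dt
=\int_0^\tau\!\!\int(f_j\cdot\phi+g_j\cdot\psi)\,dx\,dt .
\]
The pair $(\phi,-\psi)(\tau-t)$ solves a system of the form \eqref{Max} and has its spectrum in the same annulus as $e_j$. The proof of \eqref{M1} therefore gives $\|(\phi,\theta_j\psi)\|_{L^4_xL^2_t}\lesssim\gamma_jn$. H\"older's inequality completes the proof of \eqref{M2}.
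\end{proof}

The second system is a linearized drift-diffusion equation, written for the electric field. For curl-free $G$, put
\begin{equation}\label{L}
\mathcal LG=-\nabla(\kappa\dv G)+\br G+\QQ(\mu G-V\dv G).
\end{equation}

\begin{lemma}\label{lemP}
Let $\sigma\in\{\frac12,\frac32\}$. Assume that $\kappa\ge1/K$ and that, for some constant $\bar\kappa$,
\[
|\bar\kappa|+\|\kappa-\bar\kappa\|_{\infty;\frac32}+\|\kappa-\bar\kappa\|_{2;\frac52}+\|(\mu,V)\|_{2;\frac32}\le K .
\]
Then every curl-free $G\in X_\sigma$ satisfies, with constants depending on $K$,
\begin{gather}
\|\nabla(\kappa\dv G)\|_{2;\frac12,\sigma}+\|\mathcal LG\|_{2;\frac12,\sigma}\lesssim\|G\|_{X_\sigma},\label{P1}\\
\|G\|_{X_\sigma}\lesssim\|G(0)\|_{\B{1/2,\sigma+1}}+\|\partial_tG+\mathcal LG\|_{2;\frac12,\sigma}.\label{P2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{A1},
\begin{equation}\label{lot}
\|\mu G-V\dv G\|_{2;\frac12,\sigma}\lesssim\|(\mu,V)\|_{2;\frac32}\|G\|_{\infty;\frac12,\sigma+1}
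\end{equation}
and $\|\kappa\dv G\|_{2;3/2}\lesssim\|G\|_{2;5/2}$. By \eqref{A2},
$\|\kappa\dv G\|_{2;5/2}\lesssim\|G\|_{2;7/2}+\|G\|_{\infty;5/2}$. This proves \eqref{P1}.

Let $S=\partial_tG+\mathcal LG$ and $S'=S-\QQ(\mu G-V\dv G)$. We apply $\Dj$ and test with $G_j$. Since $\|\dv G_j\|\sim2^j\|G_j\|$,
\[
\frac d{dt}\|G_j\|^2+c(1+2^j)^2\|G_j\|^2\lesssim\|[\kappa,\Dj]\dv G\|^2+(1+2^j)^{-2}\|S'_j\|^2 .
\]
Integrate over $I=[t_0,t_1)$, take square roots, and sum with the weight $2^{j/2}+2^{j(\sigma+1)}$. By \eqref{A4} and \eqref{lot}, with all norms taken on $I$,
\[
\|G\|_{X_\sigma}\lesssim\|G(t_0)\|_{\B{1/2,\sigma+1}}+\|S\|_{2;\frac12,\sigma}
+\big(\|\kappa-\bar\kappa\|_{2;\frac52}+\|(\mu,V)\|_{2;\frac32}\big)\|G\|_{X_\sigma}.
\]
Lemma \ref{split} divides $[0,T)$ into at most $C(K)$ intervals on each of which the last term is absorbed. Iteration gives \eqref{P2}.
\end{proof}

\subsection{Uniform a priori estimates}
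We drop the superscript $\eps$ and write
\begin{gather*}
a=\rho-\br,\qquad H=B-\bar B,\qquad m=\rho u,\qquad U=(a,\eps u,E,H),\\
F=\QQ E=\nabla(-\Delta)^{-1}a,\qquad E^\perp=\PP E,\qquad A=\nabla\times(-\Delta)^{-1}H .
\end{gather*}
From \eqref{EM} we read off
\begin{gather}
\partial_ta=-\dv m,\qquad \partial_tF=\QQ m,\qquad
\partial_tE^\perp=\eps^{-1}\nabla\times H+\PP m,\qquad \eps\partial_tA=-E^\perp,\label{ids}\\
\eps^2\partial_tm+m+\nabla P(\rho)+\rho E=R:=-\eps m\times B-\eps^2\dv(m\otimes u),\label{mom}\\
\eps^2\partial_tu+u+\nabla h(\rho)+E=R':=-\eps u\times B-\eps^2u\cdot\nabla u .\label{vel}
\end{gather}
Consequently $\widetilde E=E^\perp+\eps^2\PP m$ satisfies
\begin{equation}\label{T}
\partial_t\widetilde E-\eps^{-1}\nabla\times H+\br\widetilde E=\PP(R+\br\eps^2m-aE),\qquad
\partial_tH+\eps^{-1}\nabla\times\widetilde E=\eps\nabla\times m .
\end{equation}

A solution on $[0,T]$ is called \emph{smooth} if $U\in\mathcal C([0,T];H^k)$ for all $k$. We consider a smooth solution such that
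\begin{equation}\label{boot}
\begin{gathered}
\rho([0,T]\times\R^3)\subset\Omega',\\
\mathcal X(T):=\|U\|_{\infty;\frac12,\frac32}+\eps\|U\|_{\infty;\frac52}
+\|(u,E)\|_{2;\frac12,\frac32}+\|(a,\eps u)\|_{2;\frac52}\le K .
\end{gathered}
\end{equation}
The number $K$ is arbitrary, and the implicit constants now depend on it. Since $a=-\dv E$, \eqref{boot} and \eqref{A1} imply
\begin{equation}\label{basic}
\|a\|_{\infty;-\frac12,\frac32}+\|a\|_{2;-\frac12,\frac52}+\|F\|_{X_{3/2}}+\|A\|_{\infty;\frac32,\frac52}
+\|m\|_{2;\frac12,\frac32}+\|\eps m\|_{\infty;\frac12,\frac32}\lesssim1 .
\end{equation}
We set $\Lambda_{1/2}=1$, $\Lambda_{3/2}=1+\|U_0\|_{\B{5/2}}$, $\nu_j=\min\{2^j,1/\eps\}$ and
\[
[f]_\sigma=\sum_j2^{j\sigma}\nu_j\|f_j\|_{L^2_{t,x}} .
\]
This norm records the loss of regularity above the frequency $1/\eps$ found in \cite{CPSX}. It satisfies
\begin{equation}\label{br}
\|f^{\le}\|_{2;\sigma+1}+\eps^{-1}\|f^>\|_{2;\sigma}\lesssim[f]_\sigma
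\le\min\big\{\|f\|_{2;\sigma+1},\,\eps^{-1}\|f\|_{2;\sigma}\big\}.
\end{equation}

\begin{proposition}\label{prop1}
Under \eqref{boot}, for $\sigma\in\{\frac12,\frac32\}$,
\begin{gather}
\|(U,\eps m)\|_{\infty;\sigma+1}+\|(u,m)\|_{2;\sigma+1}\lesssim\Lambda_\sigma,\label{E1}\\
\|(R,R')\|_{2;\sigma}\lesssim\eps\Lambda_\sigma,\label{E2}\\
\big[(\nabla a,\nabla P(\rho),\nabla h(\rho),aE,E,H)\big]_\sigma\lesssim\Lambda_\sigma .\label{E3}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Proof of \eqref{E1}.} Only $\sigma=\frac32$ needs an argument. The localized equations are
\begin{align*}
&\partial_ta_j+u\cdot\nabla a_j+\rho\dv u_j=r^1_j,\\
&\eps^2(\partial_tu_j+u\cdot\nabla u_j)+h'(\rho)\nabla a_j+u_j+E_j+\eps u_j\times\bar B=r^2_j,\\
&\partial_tE_j-\eps^{-1}\nabla\times H_j-\rho u_j=r^3_j,\qquad \partial_tH_j+\eps^{-1}\nabla\times E_j=0,
\end{align*}
where
\begin{gather*}
r^1_j=[u,\Dj]\cdot\nabla a+[a,\Dj]\dv u,\qquad r^3_j=\Dj(au)-au_j,\\
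r^2_j=\eps^2[u,\Dj]\cdot\nabla u+[h'(\rho),\Dj]\nabla a-\eps\Dj(u\times H).
\end{gather*}
Let $\mathcal E_j=\frac12\int(h'(\rho)a_j^2+\eps^2\rho|u_j|^2+|E_j|^2+|H_j|^2)\,dx\sim\|U_j\|^2$. Testing with $(h'(\rho)a_j,\rho u_j,E_j,H_j)$ gives
\begin{align*}
\frac d{dt}\mathcal E_j+\int\rho|u_j|^2
={}&\frac12\int\big(h'(\rho)-\rho h''(\rho)\big)(\dv u)\,a_j^2+\int a_ju_j\cdot\nabla P'(\rho)\\
&+\int\big(h'(\rho)a_jr^1_j+\rho u_j\cdot r^2_j+E_j\cdot r^3_j\big).
\end{align*}
Hence, on any interval $I=[t_0,t_1]\subset[0,T]$,
\begin{align*}
\|U_j\|_{L^\infty_tL^2_x}+\|u_j\|_{L^2_{t,x}}\lesssim{}&\|U_j(t_0)\|
+\|\nabla u\|_{L^2_tL^\infty_x}\|a_j\|_{L^2_{t,x}}+\|\nabla a\|_{L^2_tL^\infty_x}\|u_j\|_{L^2_{t,x}}\\
&+\|(r^1_j,r^3_j)\|_{L^1_tL^2_x}+\|r^2_j\|_{L^2_{t,x}} .
\end{align*}
On $I$, put $\mathcal Y=\|U\|_{\infty;5/2}+\|u\|_{2;5/2}$ and $\Phi=\|a\|_{2;3/2,5/2}+\|\eps u\|_{2;5/2}$. We sum with the weight $2^{5j/2}$. The two products, the four commutators (by \eqref{A3} and \eqref{A4}) and the term $au_j$ contribute at most $C\Phi\mathcal Y$. For the remaining terms, \eqref{A2} and \eqref{boot} give
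\begin{align*}
\|au\|_{1;\frac52}&\lesssim\|a\|_{2;\frac32}\|u\|_{2;\frac52}+\|u\|_{2;\frac32}\|a\|_{2;\frac52}\lesssim\Phi\mathcal Y+1,\\
\eps\|u\times H\|_{2;\frac52}&\lesssim\|\eps u\|_{2;\frac52}\|H\|_{\infty;\frac32}+\|u\|_{2;\frac32}\|\eps H\|_{\infty;\frac52}\lesssim1 .
\end{align*}
Thus $\mathcal Y\lesssim\|U(t_0)\|_{\B{5/2}}+1+\Phi\mathcal Y$. By Lemma \ref{split}, $\mathcal Y\lesssim\Lambda_{3/2}$ on $[0,T]$. The bounds on $m=\br u+au$ follow from \eqref{A2}.

\emph{Proof of \eqref{E2}.} Since $\dv(m\otimes u)=u\dv m+m\cdot\nabla u$, \eqref{A1} gives
\[
\|(R,R')\|_{2;\sigma}\lesssim\eps\|(m,u)\|_{2;\sigma}\big(1+\|H\|_{\infty;\frac32}\big)
+\eps\|(\eps m,\eps u)\|_{\infty;\frac32}\|(m,u)\|_{2;\sigma+1}\lesssim\eps\Lambda_\sigma .
\]

\emph{Proof of \eqref{E3}.} We leave $H$ for the end. For $\sigma=\frac12$, the other bounds follow from \eqref{boot}--\eqref{br}, \eqref{A1} and \eqref{A3}. Let $\sigma=\frac32$. By \eqref{A2},
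$\|aE\|_{2;5/2}\lesssim\|a\|_{2;3/2,5/2}\|E\|_{\infty;3/2,5/2}\lesssim\Lambda_{3/2}$. By \eqref{A4},
\begin{equation}\label{com}
\sum_j2^{5j/2}\big\|\big([P'(\rho),\Dj]\nabla a,\,[h'(\rho),\Dj]\nabla a\big)\big\|_{L^2_{t,x}}\lesssim\Lambda_{3/2}.
\end{equation}
Equation \eqref{mom} gives
\[
\eps^2\partial_tm_j+P'(\rho)\nabla a_j+\br E_j=r^4_j:=R_j-m_j-\Dj(aE)+[P'(\rho),\Dj]\nabla a,
\]
and the preceding bounds show that $\sum_j2^{3j/2}\nu_j\|r^4_j\|_{L^2_{t,x}}\lesssim\Lambda_{3/2}$. We test with $\nabla a_j$ and use
\[
\int E_j\cdot\nabla a_j=\|a_j\|^2,\qquad
\int\partial_tm_j\cdot\nabla a_j=\frac d{dt}\int m_j\cdot\nabla a_j-\|\dv m_j\|^2 .
\]
This gives
\[
\|\nabla a_j\|_{L^2_{t,x}}\lesssim\|r^4_j\|_{L^2_{t,x}}
+(1+\eps2^j)\big(\|m_j\|_{L^2_{t,x}}+\|(a_j,\eps m_j)\|_{L^\infty_tL^2_x}\big).
\]
Since $\nu_j(1+\eps2^j)\le2^{j+1}$, we get $[\nabla a]_{3/2}\lesssim\Lambda_{3/2}$. The bounds on $\nabla P(\rho)$ and $\nabla h(\rho)$ follow from \eqref{com}. Next, \eqref{M1} applied to \eqref{T} gives
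\[
\|\widetilde E_j\|_{L^2_{t,x}}\lesssim\|(U_j,\eps m_j)(0)\|+\|(R_j,\Dj(aE))\|_{L^2_{t,x}}+(1+\eps2^j)\|m_j\|_{L^2_{t,x}} .
\]
So $[\widetilde E]_{3/2}\lesssim\Lambda_{3/2}$, and the same holds for $E=F+\widetilde E-\eps^2\PP m$.

Finally, $(E^\perp,H)$ solves \eqref{Max} with $f=\PP m+\br E^\perp$ and $g=0$. By \eqref{M1},
\begin{equation}\label{beta}
\theta_j\|H_j\|_{L^2_{t,x}}+\gamma_j^{-1}\|(E^\perp_j,\theta_jH_j)\|_{L^4_xL^2_t}
\lesssim\beta_j:=\|\Dj U_0\|+\|(m_j,E_j)\|_{L^2_{t,x}} .
\end{equation}
For both values of $\sigma$, the estimates already proved give
\begin{equation}\label{betasum}
\sum_j2^{j/2}\beta_j\lesssim1,\qquad \sum_j2^{j\sigma}\nu_j\beta_j\lesssim\Lambda_\sigma .
\end{equation}
If $2^j\ge\eps$ then $\theta_j=1$, and otherwise $\nu_j=\eps\theta_j$. Hence $[H]_\sigma\lesssim\Lambda_\sigma$.
\end{proof}

\section{Strong relaxation limit for unprepared fields}\label{sec4}

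We first need a bound on large solutions of \eqref{DD} that depends only on the critical norm of the datum. For a linear pressure law, global solvability in Sobolev spaces is proved in \cite{PSX}, and the maximum principle and the $L^2$ identity below are used there too. We write $a^*=\rho^*-\br$. In terms of the electric field, \eqref{DD} reads
\begin{equation}\label{DDE}
\partial_tE^*+\nabla P(\rho^*)+\br E^*+\QQ(a^*E^*)=0 .
\end{equation}
If $a=-\dv F$ with $F$ curl-free, then
\begin{equation}\label{diff}
\nabla\big(P(\br+a)-P(\rho^*)\big)+\br(F-E^*)+\QQ(aF-a^*E^*)=\mathcal L(F-E^*),
\end{equation}
where $\mathcal L$ is the operator \eqref{L} with
\begin{equation}\label{coef}
\kappa=\int_0^1P'\big(\rho^*+\tau(a-a^*)\big)\,d\tau,\qquad \mu=a^*,\qquad V=F .
\end{equation}

\begin{theorem}\label{thmDD}
If $\rho_0(\R^3)\subset\Omega$ and $\|\rho_0-\br\|_{\B{-1/2,3/2}}\le M$, then \eqref{DD} has a unique global solution with values in $\Omega$ and $E^*\in X_{3/2}$. It satisfies $\|E^*\|_{X_{3/2}}\le C(M)$.
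\end{theorem}

\begin{proof}
In this proof constants depend on $M$. Suppose first that $a_0=\rho_0-\br$ has compact spectrum in $\R^3\setminus\{0\}$. Standard parabolic theory gives a local solution with $E^*$ continuous in every $H^k$. By the usual $H^k$ energy estimate, it extends as long as $\rho^*$ stays in $\Omega'$ and $\|(\nabla a^*,E^*)\|_{L^2_tL^\infty_x}$ stays finite. We have
\begin{equation}\label{lin}
\partial_ta^*-\dv(P'(\rho^*)\nabla a^*)-E^*\cdot\nabla a^*=-\rho^*a^* .
\end{equation}
By the maximum principle, $\rho^*$ stays in $\Omega$ and $\|a^*(t)\|_{L^\infty}\lesssim e^{-ct}$. Testing with $a^*$ gives
\[
\frac12\frac d{dt}\|a^*\|^2+\int P'(\rho^*)|\nabla a^*|^2+\frac12\int(\rho^*+\br)|a^*|^2=0 .
\]
Consequently
\[
\|E^*(t)\|_{L^\infty}\lesssim\|a^*(t)\|_{L^2\cap L^\infty}\lesssim1,\qquad
\|E^*\|_{2;\frac32}\lesssim\|a^*\|_{L^2_tH^1}\lesssim1 .
\]

We claim that $\|\nabla a^*\|_{L^2_tL^\infty_x}\lesssim1$. Let $r^2=\frac12\min\{t,1\}$ and $Q=(t-r^2,t]\times\{|y-x|<r\}$, and rescale \eqref{lin} from $Q$ to the unit cylinder. By the De Giorgi--Nash theorem, the rescaled coefficient $P'(\rho^*)$ has a uniform interior H\"older bound. The interior gradient estimate for divergence-form equations with H\"older leading coefficient and bounded drift and source \cite[Chapters IV and VI]{Lie} then gives, for every constant $\lambda$,
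\begin{equation}\label{grad}
|\nabla a^*(t,x)|\lesssim r^{-1}\sup_Q|a^*-\lambda|+r\sup_Q|a^*| .
\end{equation}
For $t\ge1$ we take $\lambda=0$ and obtain exponential decay. Let $t\le1$. The fundamental solution $\Gamma(s,z;0,y)$ of the operator on the left of \eqref{lin} is nonnegative and has integral one in $y$. For $s\le1$ it is at most $Cs^{-3/2}e^{-|z-y|^2/(Cs)}$ \cite{Aro}. Moreover $a^*(s,z)=\int\Gamma(s,z;0,y)a_0(y)\,dy+O(s)$. Let $a_0'=\sum_{2^j\sqrt t\le1}\Dj a_0$ and $\lambda=a_0'(x)$. Then
\[
\sup_Q|a^*-\lambda|\lesssim t^{1/2}\|\nabla a_0'\|_{L^\infty}+t^{-3/4}\|a_0-a_0'\|+t,
\]
and \eqref{grad} yields
\[
\|\nabla a^*(t)\|_{L^\infty}\lesssim1+\sum_j2^{3j/2}\|\Dj a_0\|\min\{2^j,\,2^{-3j/2}t^{-5/4}\}.
\]
The norm of the minimum in $L^2(0,\infty)$ is finite and independent of $j$. This proves the claim, and the solution is global.

Next,
$\partial_ta^*_j-\dv(P'(\rho^*)\nabla a^*_j)+\br a^*_j=\dv\big(\Dj(a^*E^*)-[P'(\rho^*),\Dj]\nabla a^*\big)$.
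The energy estimate, \eqref{A1}, \eqref{A3} and \eqref{A5} give, on any interval $[t_0,t_1]$,
\[
\|a^*\|_{\infty;\frac32}+\|a^*\|_{2;\frac32,\frac52}\lesssim\|a^*(t_0)\|_{\B{3/2}}
+\big(\|\nabla a^*\|_{L^2_tL^\infty_x}+\|E^*\|_{2;\frac32}\big)\|a^*\|_{\infty;\frac32}.
\]
By Lemma \ref{split}, the left side is at most $C(M)$ on $\R_+$. Now \eqref{DDE}, \eqref{diff} with $F=0$, and \eqref{P2} give $\|E^*\|_{X_{3/2}}\le C(M)$.

For general data, the truncations $\sum_{|j|\le n}\Dj a_0$ converge in $\B{-1/2,3/2}$, hence uniformly. So the above applies to them for large $n$, with a slightly larger interval in place of $\Omega$. By \eqref{diff} and \eqref{P2}, the corresponding fields form a Cauchy sequence in $X_{3/2}$. The limit is a solution, and its values lie in $\Omega$ by the maximum principle for the approximations. The same estimate gives uniqueness.
\end{proof}

\subsection{Error estimates under an a priori bound}

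\begin{proposition}\label{prop2}
Let $\rho_0(\R^3)\subset\Omega$, and let a smooth solution on $[0,T]$ satisfy \eqref{boot}. Then, on $[0,T]$,
\[
\|F-E^*\|_{X_\sigma}+\mathcal Z_\sigma\le C(K)\,\eps\Lambda_\sigma\qquad\text{for }\sigma\in\{\tfrac12,\tfrac32\}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the density and the longitudinal field.}
Let $Z=m+\nabla P(\rho)+\rho E$. By \eqref{br}, \eqref{E1} and \eqref{E3}, $\|Z^>\|_{2;\sigma}\lesssim\eps\Lambda_\sigma$. By \eqref{mom}, $Z^\le=R^\le-\eps^2\partial_tm^\le$. By \eqref{ids},
\[
aE^\perp=a^>E^\perp-\eps\partial_t(a^\le A)-\eps A\dv m^\le .
\]
Therefore the equation $\partial_tF=\QQ m$ becomes
\begin{equation}\label{Feq}
\partial_t(F+w)+\nabla P(\rho)+\br F+\QQ(aF)=S,
\end{equation}
where
\[
w=\QQ(\eps^2m^\le-\eps a^\le A),\qquad S=\QQ\big(R^\le+Z^>-a^>E^\perp+\eps A\dv m^\le\big).
\]
By \eqref{A1},
\[
\|a^>E^\perp\|_{2;\sigma}\lesssim\eps\|a\|_{2;\frac52}\|E\|_{\infty;\sigma}\lesssim\eps,\qquad
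\|A\dv m^\le\|_{2;\sigma}\lesssim\|A\|_{\infty;\frac32}\|m\|_{2;\sigma+1}\lesssim\Lambda_\sigma .
\]
With \eqref{E2} and $\Lambda_{1/2}\le\Lambda_\sigma$, this gives $\|S\|_{2;1/2,\sigma}\lesssim\eps\Lambda_\sigma$.

We check that $\|w\|_{X_\sigma}\lesssim\eps\Lambda_\sigma$. For $\eps^2m^\le$ this follows from \eqref{basic}, \eqref{E1} and $\eps\|m^\le\|_{2;\sigma+2}\lesssim\|m\|_{2;\sigma+1}$. For the other term, $\|a^\le A\|_{p;1/2}\lesssim\|a\|_{p;1/2}\|A\|_{\infty;3/2}\lesssim1$ when $p=2,\infty$. The higher norms of $\QQ(a^\le A)$ are controlled by its divergence $A\cdot\nabla a^\le$, and
\begin{align*}
\|A\cdot\nabla a^\le\|_{\infty;\sigma}&\lesssim\|A\|_{\infty;\frac32}\|a\|_{\infty;\sigma+1}\lesssim\Lambda_\sigma,\\
\|A\cdot\nabla a^\le\|_{2;\sigma+1}&\lesssim\|A\|_{\infty;\frac32}[\nabla a]_\sigma+\|A\|_{\infty;\sigma+1}\|a\|_{2;\frac52}\lesssim\Lambda_\sigma .
\end{align*}
By \eqref{DDE}, \eqref{diff} and \eqref{Feq}, the field $G=F-E^*+w$ solves
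\[
\partial_tG+\mathcal LG=S+\mathcal Lw,\qquad G(0)=w(0).
\]
The coefficients \eqref{coef} satisfy the assumptions of Lemma \ref{lemP}, by \eqref{basic}, Theorem \ref{thmDD} and \eqref{A3}. We conclude that
\begin{equation}\label{step1}
\|F-E^*\|_{X_\sigma}\lesssim\eps\Lambda_\sigma .
\end{equation}
Since $\rho-\rho^*=-\dv(F-E^*)$, this bounds the density terms in $\mathcal Z_\sigma$.

\medskip
\emph{Step 2: the transverse fields.}
We compare \eqref{T} with \eqref{W}. The only source in \eqref{T} that carries no factor $\eps$ is $aE$. Let $\mathcal J=\{l\in\mathbb Z:\eps\le2^l\le1/\eps\}$, and write $aE=q_0+q_1+q_2$ with
\[
q_0=a\sum_{l\notin\mathcal J}E^\perp_l,\qquad
q_1=\sum_{l\in\mathcal J}\sum_{k\le l+3}a_kE^\perp_l,\qquad
q_2=aF+\sum_{l\in\mathcal J}\sum_{k\ge l+4}a_kE^\perp_l .
\]
The term $q_0$ is small by itself:
\begin{equation}\label{q0}
\|q_0\|_{2;\sigma}\lesssim\|a\|_{\infty;\sigma}\sum_{2^l<\eps}2^{3l/2}\|E_l\|_{L^2_{t,x}}
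+\|a\|_{\infty;\frac32}\|E^>\|_{2;\sigma}\lesssim\eps\Lambda_\sigma .
\end{equation}

For $q_1$, set $\alpha_k=\|a_k\|_{L^2_xL^\infty_t}$. Integrating $\partial_t|a_k|^2=-2a_k\dv m_k$, first in $t$ and then in $x$, gives
$\alpha_k^2\lesssim\|a_k(0)\|^2+2^k\|a_k\|_{L^2_{t,x}}\|m_k\|_{L^2_{t,x}}$. Hence
\begin{equation}\label{alpha}
\sum_k(1+2^{3k/2})\alpha_k\lesssim\|a(0)\|_{\B{0,3/2}}+\|a\|_{2;\frac12,\frac52}+\|m\|_{2;\frac12,\frac32}\lesssim1 .
\end{equation}
The operators $\Dj\PP$ are convolutions with kernels bounded in $L^1$, so they are uniformly bounded on $L^p_xL^2_t$. The same holds for the other homogeneous multipliers used below, once they are localized and normalized. The $l$-th term of $q_1$ has its spectrum in a ball of radius $C2^l$. By H\"older's inequality, \eqref{beta}, \eqref{betasum} and \eqref{alpha},
\begin{equation}\label{q1}
\sum_j2^{j\sigma}\gamma_j\|\Dj\PP q_1\|_{L^{4/3}_xL^2_t}
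\lesssim\sum_{l\in\mathcal J}2^{l\sigma}\gamma_l^2\beta_l\sum_k\alpha_k
\lesssim\eps\sum_{l\in\mathcal J}2^{l(\sigma+\frac12)}\beta_l\lesssim\eps\Lambda_\sigma .
\end{equation}
In the last step we used $2^{l(\sigma+1/2)}\le2^{l/2}+2^{l\sigma}\nu_l$ for $l\in\mathcal J$.

The term $q_2$ is not resonant. We remove it with the corrector
\[
H^1=\nabla\times(-\Delta)^{-1}q_2,\qquad \nabla\times H^1=\PP q_2 .
\]
For the part $aF$, this is the analogue of the corrector $B^{1,*}$ of \cite{CPSX}. By \eqref{ids}, $\eps\partial_tq_2=\eps q_3+q_4$, where
\begin{align*}
q_3&=a\,\QQ m-F\dv m+\sum_{l\in\mathcal J}\sum_{k\ge l+4}\big(a_k\PP m_l-E^\perp_l\dv m_k\big),\\
q_4&=\sum_{l\in\mathcal J}\sum_{k\ge l+4}a_k\nabla\times H_l .
\end{align*}
We apply \eqref{A1} with $(s_1,s_2)=(\frac12,\sigma)$ to each product and sum. This gives
\begin{equation}\label{q3}
\begin{aligned}
\|H^1\|_{p;\sigma}&\lesssim\|a\|_{p;\frac12}\|E\|_{\infty;\sigma}\lesssim1\qquad(p=2,\infty),\\
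\|q_3\|_{1;\sigma-1}&\lesssim\|a\|_{2;\frac12}\|m\|_{2;\sigma}+\|m\|_{2;\frac32}\|E\|_{2;\sigma}\lesssim1 .
\end{aligned}
\end{equation}
The $(k,l)$ term of $q_4$ contributes to $\Dj q_4$ only if $|j-k|\le2$, and then $\theta_j=1$. Therefore
\begin{equation}\label{q4}
\begin{aligned}
\sum_j2^{j(\sigma-1)}\gamma_j\theta_j^{-1}\|\Dj q_4\|_{L^{4/3}_xL^2_t}
&\lesssim\eps\sum_{l\in\mathcal J}\sum_{k\ge l+4}2^{k(\sigma-\frac34)}\alpha_k\,2^{5l/4}\beta_l\\
&\le\eps\sum_k2^{k\sigma}\alpha_k\sum_l2^{l/2}\beta_l\lesssim\eps .
\end{aligned}
\end{equation}

Now $(e,b)=(\widetilde E-E_W,\,H-\eps H^1-H_W)$ solves \eqref{Max} with initial value $(\eps^2\PP m,-\eps H^1)(0)$ and with the source
\begin{align*}
(f,g)={}&\big(\PP(R+\br\eps^2m-q_0),\ \eps\nabla\times m\big)
-\big(0,\ \eps\nabla\times(-\Delta)^{-1}q_3\big)\\
&-\big(\PP q_1,\ \nabla\times(-\Delta)^{-1}q_4\big).
\end{align*}
By linearity we treat the three sources separately. For the initial value and the first source we use \eqref{M1}, together with \eqref{basic}, \eqref{E1}, \eqref{E2}, \eqref{q0}, \eqref{q3} and $\theta_j^{-1}2^j\le1+2^j$. For the second source we use the first bound in \eqref{M2} and \eqref{q3}. For the third we use the second bound in \eqref{M2}, \eqref{q1} and \eqref{q4}. We obtain $\|(e,b)\|_{Y_\sigma}\lesssim\eps\Lambda_\sigma$. Since $\|(\eps^2\PP m,\eps H^1)\|_{Y_\sigma}\lesssim\eps$, this and \eqref{step1} give
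\begin{equation}\label{step2}
\|(E-E^*-E_W,\,H-H_W)\|_{Y_\sigma}\lesssim\eps\Lambda_\sigma .
\end{equation}

\medskip
\emph{Step 3: the velocity.}
Let $v=-\nabla h(\rho)-E$. We use $z=u-u_L-v^\le$, a truncated form of the effective velocity of \cite{CPSX}. By \eqref{vel},
\[
\eps^2\partial_tz+z=R'+v^>-\eps^2\partial_tv^\le,\qquad z(0)=-v^\le(0).
\]
Here $\eps^2\partial_tv=\eps^2\nabla(h'(\rho)\dv m)-\eps\nabla\times H-\eps^2m$, so
\[
\|\eps^2\partial_tv^\le\|_{2;\sigma}\lesssim\eps\|m\|_{2;\sigma,\sigma+1}+\eps[H]_\sigma\lesssim\eps\Lambda_\sigma .
\]
Also $\|(R',v^>)\|_{2;\sigma}\lesssim\eps\Lambda_\sigma$ by Proposition \ref{prop1}. Solving the equation for $z$ gives
$\|z\|_{2;\sigma}\lesssim\eps\|v(0)\|_{\B\sigma}+\eps\Lambda_\sigma\lesssim\eps\Lambda_\sigma$. Finally,
\[
v-u^*+E_W=-\nabla\big(h(\rho)-h(\rho^*)\big)-(E-E^*-E_W).
\]
We bound the first term by \eqref{P1} and \eqref{step1}, with $h'$ in place of $P'$ in \eqref{coef}, and the second by \eqref{step2}. Thus
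\begin{equation}\label{step3}
\|v-u^*+E_W\|_{2;\sigma}\lesssim\eps\Lambda_\sigma .
\end{equation}
Since $u-u^*-u_L+E_W=z-v^>+(v-u^*+E_W)$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\emph{Step 1: smooth data.}
Assume \eqref{hyp} with $\eta\le1$, and suppose that $U_0$ has compact spectrum in $\R^3\setminus\{0\}$. The system is symmetrizable hyperbolic where $P'>0$. It therefore has a smooth local solution, which extends as long as $\rho$ stays in $\Omega'$ and $U$ stays bounded in $W^{1,\infty}$ \cite[Chapter 2]{Maj}.

By Theorem \ref{thmDD}, Lemma \ref{lemM} and the formula for $u_L$,
\[
\|E^*\|_{X_{3/2}}+\|(u^*,u_L)\|_{2;\sigma}+\|(E_W,H_W)\|_{Y_\sigma}\le C(M),\qquad\sigma\in\{\tfrac12,\tfrac32\}.
\]
Suppose that \eqref{boot} holds on $[0,T]$. Equation \eqref{vel}, \eqref{E2} and \eqref{step3} give
\[
\|\eps u\|_{\infty;\sigma}\le\|u_0\|_{\B\sigma}+\|v+R'\|_{2;\sigma}\le C(M)+C(K)\eps\Lambda_\sigma .
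\]
By \eqref{E1}, $\eps\|U\|_{\infty;5/2}+\eps\|u\|_{2;5/2}\le C(K)\eps\Lambda_{3/2}$. Proposition \ref{prop2} controls all the other terms of $\mathcal X(T)$. Since $\eps\Lambda_{3/2}\le\eps+\eta$, we obtain
\begin{equation}\label{close}
\mathcal X(T)\le K_0+C(K)(\eps+\eta),\qquad
\|\rho-\rho^*\|_{L^\infty([0,T]\times\R^3)}\le C(K)(\eps+\eta),
\end{equation}
where $K_0\ge M+1\ge\mathcal X(0)$ depends on $M$ but not on $K$. Take $K=K_0+2$, and choose $\eps_0\in(0,1]$ so that
\[
2C(K)\eps_0<\min\{1,\operatorname{dist}(\Omega,\partial\Omega')\}.
\]
Recall that $\rho^*$ takes its values in $\Omega$. If $\eps,\eta\le\eps_0$, then \eqref{close} strictly improves both conditions in \eqref{boot}. By continuity, the solution is global and \eqref{boot} holds for every $T$.

If $\eps_0<\eps\le1$, then $\|U_0\|_{\B{1/2,5/2}}\le\eta/\eps_0$, so \eqref{small} holds after decreasing $\eta$. By \cite[Theorem 2.1]{CPSX}, the solution is global, and the functional $\mathcal E+\mathcal D$ of that paper, which controls $\mathcal X(\infty)$, is bounded by a constant times the left side of \eqref{small}. Hence \eqref{boot} again holds for every $T$ when $\eta$ is small. In both cases Proposition \ref{prop2} gives \eqref{main}.

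\medskip
\emph{Step 2: general data.}
We use Step 1 with $2M$ in place of $M$ and a slightly larger $\Omega$, and halve the resulting $\eta$. The truncations $\sum_{|j|\le n}\Dj U_0$ satisfy the linear constraints \eqref{cc} and converge to $U_0$ in $\B{1/2,5/2}$. So Step 1 applies to them for large $n$. For fixed $\eps$, the corresponding solutions are bounded in $W^{1,\infty}(\R_+\times\R^3)$, and a subsequence converges locally uniformly to a solution of \eqref{EM}. The profiles $E^*$, $u^*$, $u_L$, $E_W$, $H_W$ converge as well, by Lemmas \ref{lemM} and \ref{lemP}. The Fatou property of the Besov norms transfers \eqref{boot}, \eqref{E1} and the estimates of Proposition \ref{prop2} to the limit.

Each block $U_j$ is continuous in time with values in $L^2$, and $\|U\|_{\infty;1/2,5/2}<\infty$. Hence $U\in\mathcal C(\R_+;\B{1/2,5/2})$, and the solution is $\mathcal C^1$. Uniqueness follows from the standard local energy estimate for $\mathcal C^1$ solutions of symmetrizable hyperbolic systems. The last assertion of the theorem follows from $\mathcal Z_\sigma\le\mathcal Z_{1/2}+\mathcal Z_{3/2}$. \qed

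\subsection{Proof of Theorem \ref{thm2}}
The datum is now fixed, so $\Lambda_{3/2}\lesssim1$. We first show that
\begin{equation}\label{loc}
(A,H,E_W)\to0\quad\text{in }L^2_{\rm loc}([0,\infty)\times\R^3).
\end{equation}
Let $A_W=\nabla\times(-\Delta)^{-1}H_W$. By \eqref{main}, $(A-A_W,H-H_W)=O(\eps)$ in $L^\infty_{t,x}$. By \eqref{M1}, each dyadic block of $(A_W,H_W,E_W)$ tends to zero in $L^4_xL^2_t$. Its supremum norm is at most $C(2^{j/2}+2^{3j/2})\|\Dj U_0\|$, which is summable and independent of $\eps$. This proves \eqref{loc}.

Put $G^\eps=\eps^{-1}(F-E^*)$ and $\widetilde G^\eps=G^\eps+\QQ(\eps m-aA)$. Repeating the derivation of \eqref{Feq} without frequency truncation, we find
\begin{equation}\label{Geps}
\begin{gathered}
\partial_t\widetilde G^\eps+\mathcal LG^\eps=\QQ\big(A\dv m-m\times H-m\times\bar B-\eps\dv(m\otimes u)\big),\\
\widetilde G^\eps(0)=\QQ\big(\rho_0(u_0-A_0)\big),
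\end{gathered}
\end{equation}
where we used $\QQ A_0=0$. By \eqref{step1}, $G^\eps$ is bounded in $X_{3/2}$. Let $E^1\in X_{3/2}$ be its limit in distributions along a subsequence.

We test \eqref{Geps} with smooth fields that are compactly supported in $t\in[0,\infty)$ and whose spatial Fourier transforms are smooth and supported in a fixed compact subset of $\R^3\setminus\{0\}$. The projector $\QQ$ preserves this class. The terms behave as follows.
\begin{itemize}
\item The coefficients $\kappa$ and $F$ in \eqref{coef} converge uniformly to $P'(\rho^*)$ and $E^*$.
\item The functions $u$, $m$, $\dv m$ are bounded in $L^2_tL^\infty_x$, and $a$, $\nabla a$, $A$, $H$ are bounded in $L^\infty_{t,x}$. By \eqref{loc}, the terms $\eps m$, $aA$, $A\dv m$, $m\times H$ and $\eps m\otimes u$ contribute nothing in the limit.
\item The current $m$ converges weakly to $\rho^*u^*$. This follows from \eqref{main}, \eqref{loc} and $\|u_L\|_{L^1_tL^\infty_x}=O(\eps)$.
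\end{itemize}
With $\rho^1=-\dv E^1$, we obtain
\[
\partial_tE^1+\nabla\big(P'(\rho^*)\rho^1\big)+\QQ(\rho^*E^1+\rho^1E^*)=-\QQ(\rho^*u^*\times\bar B),\qquad
E^1(0)=\QQ\big(\rho_0(u_0-A_0)\big).
\]
Since $\dv(\rho^*u^*\times\bar B)=-\bar B\cdot(\nabla\rho^*\times E^*)$, this is \eqref{first}. Its solution is unique by Lemma \ref{lemP}, so the whole family converges in distributions.

To see that the convergence is strong, note that
\[
-\dv\widetilde G^\eps=\eps^{-1}(\rho-\rho^*)-\eps\dv m+A\cdot\nabla a
\]
is bounded in $L^\infty(\R_+;\B{1/2,3/2})$. By \eqref{Geps}, its time derivative is bounded in $L^2(\R_+;\B{-1/2})$. The Aubin--Lions lemma makes it relatively compact in $L^2_{\rm loc}([0,\infty)\times\R^3)$. The last two terms on the right tend to zero in that space, and the convergence follows.

By the Fatou property, $\liminf\eps^{-1}\|\rho-\rho^*\|_{\infty;\sigma}\ge\|\rho^1\|_{\infty;\sigma}$. This proves (i), because $\rho^1\equiv0$ only if the source and the datum in \eqref{first} vanish. In the same way, for every real $\sigma$,
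\[
\liminf_{\eps\to0}\eps^{-1}\mathcal Z_\sigma\gtrsim\|E^1\|_{\infty;\sigma,\sigma+1}\ge\|E^1(0)\|_{\B{\sigma,\sigma+1}} .
\]
Take $\rho_0=\br$, $E_0=0$, $B_0=\bar B$ and a curl-free $u_0\in\B{1/2,5/2}$, so that $E^1(0)=\br u_0$. If $\sigma<\frac12$, choose $u_0\notin\B\sigma$. If $\sigma>\frac32$, choose $u_0\notin\B{\sigma+1}$. This proves (ii). \qed

\appendix
\section{Technical lemmas}

The following estimates are standard; see \cite[Chapter 2]{BCD}. They also hold in Chemin--Lerner norms, with time exponents that obey H\"older's inequality. We use freely that $\B{3/2}\hookrightarrow L^\infty$.

\begin{lemma}
In $\R^3$,
\begin{align}
\|fg\|_{\B{s_1+s_2-3/2}}&\lesssim\|f\|_{\B{s_1}}\|g\|_{\B{s_2}}&&(s_1,s_2\le\tfrac32,\ s_1+s_2>0),\label{A1}\\
\|fg\|_{\B s}&\lesssim\|f\|_{L^\infty}\|g\|_{\B s}+\|g\|_{L^\infty}\|f\|_{\B s}&&(s>0),\label{A2}\\
\|\Theta(f)-\Theta(0)\|_{\B s}&\lesssim\|f\|_{\B s}&&(s>0),\label{A3}\\
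\sum_j2^{js}\|[f,\Dj]\partial_ig\|&\lesssim\|\nabla f\|_{\B{3/2}}\|g\|_{\B s}&&(0<s\le\tfrac52),\label{A4}\\
\sum_j2^{js}\|[f,\Dj]\partial_ig\|&\lesssim\|\nabla f\|_{L^\infty}\|g\|_{\B s}+\|\nabla g\|_{L^\infty}\|\nabla f\|_{\B{s-1}}&&(s>0).\label{A5}
\end{align}
In \eqref{A3}, $f$ takes values in a compact interval that contains $0$ and near which $\Theta$ is smooth. The constant depends on $\Theta$ and on this interval.
\end{lemma}

\begin{lemma}[Stein--Tomas; see {\cite[Chapter IX]{Stein}}]
For $g\in L^2(S^2)$,
\begin{equation}\label{ST}
\Big\|\int_{S^2}e^{ix\cdot\omega}g(\omega)\,d\omega\Big\|_{L^4(\R^3)}\lesssim\|g\|_{L^2(S^2)} .
\end{equation}
\end{lemma}

\begin{lemma}\label{split}
Let $\Phi(I)=\sum_n\|\varphi_n\|_{L^2(I)}$ for a countable family of functions of time, for instance a finite sum of norms $\|\cdot\|_{2;s}$ and $\|\cdot\|_{L^2_tL^\infty_x}$ taken on $I$. If $\Phi([0,T))\le K$ and $\delta>0$, then $[0,T)$ is the union of at most $1+K^2/\delta^2$ consecutive intervals with $\Phi(I)\le\delta$.
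\end{lemma}

\begin{proof}
By dominated convergence, $\Phi(I)$ is continuous in the endpoints of $I$. Choose consecutive intervals $I_k$ with $\Phi(I_k)=\delta$ for as long as possible. Minkowski's inequality gives $\big(\sum_k\Phi(I_k)^2\big)^{1/2}\le\Phi([0,T))\le K$, which bounds their number.
\end{proof}

\end{document}
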